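\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{coro}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Mx{\mathcal{M}}
\newcommand\one{\mathbf{1}}
\newcommand\HL{\vec{\Delta}}
\newcommand\e{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{The heat semigroup on one-forms and the Riesz transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider complete manifolds with volume doubling of exponent $\nu$ and a Gaussian upper bound for the heat kernel on functions. We ask whether uniform $L^p$ boundedness of the heat semigroup on one-forms, $p>2$, forces boundedness of the Riesz transform. Magniez and Ouhabaz proved such an implication under additional assumptions on the Ricci curvature. We show that without them the answer depends on $\nu$. The implication holds for $p\ge\nu$, where the hypothesis also yields the Poincar\'e inequality. For $p>\nu-1$ the hypothesis yields the estimate $\|\nabla e^{-t\Delta}\|_{p\to p}\le Ct^{-1/2}$. For $2<p<\nu-1$ we construct a manifold which satisfies the hypothesis, while the gradient estimate and the Riesz transform bound fail for every exponent greater than $2$.
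\end{abstract}

\maketitle

\section{Introduction}

Differential forms have been a basic tool in the study of Riesz transforms on manifolds since the work of Strichartz \cite{Str}. The reason is the identity $de^{-t\Delta}=e^{-t\HL}d$, where $\Delta=d^*d$ acts on functions and $\HL=dd^*+d^*d$ acts on one-forms. It turns estimates for forms into estimates for gradients. Most results obtained in this way start from a pointwise bound on $e^{-t\HL}$. Here we assume only a bound on its operator norm, and we discuss two questions:
\begin{enumerate}
\item[$\bullet$] Does such a bound imply boundedness of the Riesz transform?
\item[$\bullet$] Does it imply the optimal decay of the gradient of the heat semigroup?
\end{enumerate}

Let $M$ be a complete, connected, non-compact Riemannian manifold with measure $\mu$. We write $V(x,r)=\mu(B(x,r))$ and $P_t=e^{-t\Delta}$, and $p_t(x,y)$ denotes the heat kernel. Our standing assumptions are
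\begin{gather}
V(x,R)\le C(R/r)^\nu V(x,r),\qquad x\in M,\ 0<r\le R, \tag{$D_\nu$}\label{D}\\
p_t(x,y)\le \frac{C}{V(x,\sqrt t)}\,e^{-cd(x,y)^2/t},\qquad x,y\in M,\ t>0. \tag{$UE$}\label{UE}
\end{gather}
We compare the following conditions, in which $C$ is independent of $t>0$:
\begin{align}
\|e^{-t\HL}\omega\|_p&\le C\|\omega\|_p &&\text{for all one-forms }\omega\in L^2\cap L^p,\tag{$H_p$}\\
\|\nabla P_tf\|_p&\le C\|\nabla f\|_p &&\text{for all } f\in C_c^\infty(M),\tag{$E_p$}\\
\|\nabla P_tf\|_p&\le Ct^{-1/2}\|f\|_p &&\text{for all } f\in L^2\cap L^p,\tag{$G_p$}\\
\|\nabla\Delta^{-1/2}f\|_p&\le C\|f\|_p &&\text{for all } f\in L^2\cap L^p.\tag{$R_p$}
\end{align}
Condition $(E_p)$ is the restriction of $(H_p)$ to exact forms, and $(R_p)$ implies $(G_p)$ for $1<p<\infty$. By duality $(H_p)$ is the same as $(H_{p'})$. For $1<p\le2$, condition $(R_p)$ was proved in our setting by Coulhon and Duong \cite{CD99}, and recently on all complete manifolds in \cite{CJLL}. We therefore take $p>2$.

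The range $p>2$ is best understood when $M$ satisfies the Poincar\'e inequality
\begin{equation}
\int_B|f-f_B|^2\,d\mu\le Cr^2\int_B|\nabla f|^2\,d\mu,\qquad B=B(x,r), \tag{$P_2$}\label{P}
\end{equation}
where $f_B$ is the mean of $f$ on $B$. Together with doubling, \eqref{P} is equivalent to two-sided Gaussian bounds for $p_t$, see \cite{SC}. Under these two assumptions,
\begin{equation}\label{CJKS}
(G_p)\Longleftrightarrow(R_p)\qquad\text{for each }2<p<\infty .
\end{equation}
This is due to Coulhon, Jiang, Koskela and Sikora \cite[Section 5]{CJKS}, who sharpened the theorem of Auscher, Coulhon, Duong and Hofmann \cite{ACDH}. Our standing assumptions do not imply \eqref{P}. The connected sum $\R^n\#\R^n$ is the usual example.

Let us recall what is known about the role of one-forms. A Gaussian upper bound for the kernel of $e^{-t\HL}$ gives $(R_p)$ for all $1<p<\infty$ in our setting \cite{CD03,Si}, and curvature conditions for such a bound can be found in \cite{CDS}. Chen, Duong, Li and Yan \cite{CDLY} have shown that the pointwise inequality $|\nabla P_tf|^2\le CP_t|\nabla f|^2$ gives $(R_p)$ for all $2<p<\infty$ on any complete manifold. The norm condition $(H_p)$ was studied by Magniez and Ouhabaz \cite{MO}, under exactly the assumptions \eqref{D} and \eqref{UE}. They expressed the belief that it is tied to boundedness of the Riesz transform. They proved that $(H_p)$ implies $(R_q)$ for $1<q<p$, provided that the negative part of the Ricci curvature lies in an enlarged Kato class and is strongly subcritical. Their paper leaves open whether these curvature assumptions are needed.

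Our first theorem removes them for large $p$. It also reaches the exponent $q=p$ and uses only exact forms.

\begin{thm}\label{T1}
Let $M$ satisfy \eqref{D} and \eqref{UE}, and let $2<p\le\infty$.
\begin{enumerate}
\item[(a)] If $p\ge\nu$, then $(E_p)$ implies \eqref{P}.
\item[(b)] Suppose that $p\ge\nu$ or that \eqref{P} holds. If $p<\infty$, then $(E_p)$ is equivalent to $(R_p)$. If $p=\infty$, then $(E_\infty)$ implies $(G_\infty)$, and $(R_q)$ for all $1<q<\infty$.
\end{enumerate}
\end{thm}

\begin{remark}
In particular, the Gaussian bound on one-forms in \cite{CD03,Si} can be replaced by uniform boundedness of $e^{-t\HL}$ on $L^1$. Bernicot, Coulhon and Frey \cite{BCF} obtained \eqref{P} from $(G_p)$ together with an $L^p$ Poincar\'e inequality. Part (a) assumes no Poincar\'e inequality and includes $p=\nu$. At this endpoint $(E_\nu)$ cannot be replaced by $(G_\nu)$. Indeed, on $\R^n\#\R^n$ with $n\ge3$, condition $(G_n)$ follows from the resolvent estimate of Sharma and Sikora \cite[Theorem 1]{SS}, whereas \eqref{P} and $(R_n)$ fail, see \cite{CCH}.
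\end{remark}

If we use all closed forms, the range of exponents extends by one.

\begin{thm}\label{T2}
Let $M$ satisfy \eqref{D} and \eqref{UE}. If $2<p\le\infty$ and $p>\nu-1$, then $(H_p)$ implies $(G_p)$.
\end{thm}

For $\nu\le3$ this covers every $p>2$. The next theorem shows that for $\nu>3$ the number $\nu-1$ cannot be lowered. It also shows that the result of \cite{MO} is false without its curvature assumptions.

\begin{thm}\label{T3}
Let $\nu>3$ be real and let $2<p<\nu-1$. There is a complete metric on $\R\times S^2$ which satisfies \eqref{D}, \eqref{UE} and $(H_p)$, and for which $(G_q)$ and $(R_q)$ fail for every $q>2$.
\end{thm}

\begin{remark}
Two cases are not covered. We do not treat the exponent $p=\nu-1$. For $\nu-1<p<\nu$ we obtain $(G_p)$ and the square function estimates of Corollary~\ref{LPS}, but we prove a Riesz transform bound in this range only under \eqref{P}.
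\end{remark}

The threshold has a geometric explanation. Without \eqref{P}, a ball may consist of several large pieces joined by thin necks. The function $(1+\Delta)^{-1}\phi$ detects the necks, because some of its level bands have very small volume. If its gradient lies in $L^p$ with $p>\nu-1$, such a band misses most spheres around the centre of the ball. One can then construct a closed form which lives on one side of the necks, and apply $(H_p)$ to it. In Theorem~\ref{T3} the neck runs along a line, so it meets all large spheres.

\section{Preliminaries}

Except in Section~\ref{Ex}, we assume that $M$ satisfies \eqref{D} and \eqref{UE}. Functions and forms are real unless a complex spectral parameter is present.

\medskip
\noindent{\bf Notation.} We write $J_\alpha=(\alpha+\Delta)^{-1}$, and $\Mx$ is the centred Hardy--Littlewood maximal operator. The letters $c,C$ denote positive constants which depend on the hypotheses and on parameters already fixed, but never on a ball. All our hypotheses are unchanged when the metric or the measure is multiplied by a constant. To \emph{normalise} a ball $B(x,r)$ means to rescale so that $r=1$ and $V(x,1)=1$. We then write $B_s=B(x,s)$.

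\medskip
We recall some standard consequences of the assumptions, see \cite{CD99,Gr94,Gr95,SC}. We have $P_t1=1$. There is $0<\nu'\le\nu$ with $V(x,R)\ge c(R/r)^{\nu'}V(x,r)$ for $r\le R$. The kernel of $t\Delta P_t$ obeys the bound \eqref{UE} in absolute value, and
\begin{equation}\label{wL2}
\int_M|\nabla_yp_t(x,y)|^2e^{cd(x,y)^2/t}\,d\mu(y)\le\frac{C}{tV(x,\sqrt t)} .
\end{equation}
Hence $(G_q)$ holds for $1\le q\le2$, and by duality
\begin{equation}\label{pseudo}
\|f-P_tf\|_p\le C\sqrt t\,\|\nabla f\|_p,\qquad p\ge2,
\end{equation}
for compactly supported Lipschitz $f$. If $2<p<\infty$ and $p\ge\nu$, then in a normalised ball $p_t\le Ct^{-p/2}$ on $B_2\times B_2$ for $t\le1$. Varopoulos' theorem \cite{Va} gives
\begin{equation}\label{Sob}
\|f\|_{2p/(p-2)}^2\le C\big(\|\nabla f\|_2^2+\|f\|_2^2\big),\qquad f\in W_0^{1,2}(B_2).
\end{equation}
The operator $\HL$ is essentially self-adjoint on compactly supported smooth forms \cite{Str}. Finally, $(E_p)$ extends by mollification to all compactly supported $f\in W^{1,p}$, and integration in $t$ gives $\|\nabla J_1f\|_p\le C\|\nabla f\|_p$.

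\subsection{Resolvents and their level sets}
In the four lemmas below, $B_1=B(x,1)$ is a normalised ball. By elliptic regularity $J_\alpha f\in C^1$ whenever $f$ is bounded.

\begin{lemma}\label{res}
Let $b\ge1$ and $|f|\le\one_{B_b}$.
\begin{enumerate}
\item[(a)] $\|J_1f\|_\infty\le\tau+C_b\tau^{-\nu/2}\|f\|_1$ for $0<\tau\le1$.
\item[(b)] $\|\alpha J_\alpha f\|_\infty\to0$ as $\alpha\to0$, uniformly in $f$ and in the ball.
\item[(c)] Let $\zeta$ be bounded and locally Lipschitz. If $\zeta f=0$ and $\int_{B_s}|\nabla\zeta|^2\le\delta^2\mu(B_s)$ for all $s\ge1$, then
$$\|\zeta J_\alpha f\|_2+\|\zeta\nabla J_\alpha f\|_2\le C_{\alpha,b}\,\delta .$$
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|P_tf|\le1$ and $|P_tf|\le C_b\max(t^{-\nu/2},t^{-\nu'/2})\|f\|_1$. Integration against $e^{-\alpha t}dt$ proves (a) and (b). Also $|P_tf(y)|\le Ce^{-cd(y,B_b)^2/t}$, so $h=J_\alpha f$ decays exponentially in $d(x,\cdot)$. Summing over annuli gives $\|h\nabla\zeta\|_2\le C_{\alpha,b}\delta$. Testing the equation $(\alpha+\Delta)h=f$ with $\zeta^2h$, we get
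$$\alpha\|\zeta h\|_2^2+\|\zeta\nabla h\|_2^2\le2\|\zeta\nabla h\|_2\|h\nabla\zeta\|_2 .$$
This proves (c).
\end{proof}

In the next lemma it is essential that $m(\lambda)$ may tend to zero arbitrarily fast.

\begin{lemma}[Key Lemma]\label{band}
There are $a\ge2$ and $c_1>0$, depending only on \eqref{D} and \eqref{UE}, with the following property. Given $b\ge1$, $\lambda_0\in(0,1)$ and any function $m:(0,1)\to(0,1)$, there is a finite set $\Lambda\subset(0,\lambda_0/50]$, independent of the ball, such that for each $u=J_1\phi$ with $0\le\phi\le1$ some $\lambda\in\Lambda$ satisfies
\begin{enumerate}
\item[(a)] $\mu(B_b\cap\{\lambda\le u\le4\lambda\})\le m(\lambda)$;
\item[(b)] either $\mu(B_a\cap\{u>4\lambda\})\ge c_1$ or $\mu(B_1\cap\{u\ge\lambda\})\le m(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $a$ and $c_1$ so that $P_1\one_{M\setminus B_a}(y)\le1/4$ and $p_1(y,\cdot)\le1/(4c_1)$ for $y\in B_1$. Choose $b'\ge a$ and $C_1$ so that $\mu(B_{b'})\le C_1$, and so that $P_1\one_{M\setminus B_{b'}}(y)\le1/4$ and $p_1(y,\cdot)\le C_1$ for $y\in B_b$. Put
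$$\lambda_{k+1}=\lambda_k\min\Big\{\frac1{50},\frac{m(\lambda_k)}{12C_1}\Big\},\qquad A_k=B_{b'}\cap\{\lambda_{k+1}\le u<\lambda_{k-1}\}.$$
Each point lies in at most two of the sets $A_k$. Hence $C_1\mu(A_k)\le1/4$ for some $1\le k\le N:=\lceil8C_1^2\rceil$, and then $P_1\one_{A_k}\le1/4$ on $B_b$. Set $\Lambda=\{\lambda_1,\dots,\lambda_N\}$, $\lambda=\lambda_k$ and $F=B_{b'}\cap\{u<\lambda_{k+1}\}$.

Since $u=\int_0^\infty e^{-s}P_s\phi\,ds$, we have
\begin{equation}\label{exc}
P_tu\le e^tu .
\end{equation}
Suppose that $E\subset\{u\ge\lambda\}$ and $P_1\one_F\ge1/4$ on $E$. By symmetry and \eqref{exc},
\begin{equation}\label{sym}
\mu(E)\le4\int_FP_1\one_E\le\frac{4e}{\lambda}\int_Fu\le\frac{4eC_1\lambda_{k+1}}{\lambda}\le m(\lambda).
\end{equation}
On the set in (a) we have $P_1\one_{\{u\ge\lambda_{k-1}\}}\le4e\lambda/\lambda_{k-1}\le1/4$. The sets $\{u\ge\lambda_{k-1}\}$, $M\setminus B_{b'}$, $A_k$ and $F$ cover $M$. Thus $P_1\one_F\ge1/4$ there, and \eqref{sym} gives (a).

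If the first alternative in (b) fails, then $P_1\one_{B_a\cap\{u>4\lambda\}}\le1/4$ on $B_1$. The sets $B_a\cap\{u>4\lambda\}$, $M\setminus B_a$, $A_k$ and $F$ also cover $M$. So $P_1\one_F\ge1/4$ on $B_1$, and \eqref{sym} gives the second alternative.
\end{proof}

The following is a version of the classical comparison between capacity and Hausdorff content. It is the source of the exponent $\nu-1$.

\begin{lemma}\label{content}
Let $2\le q<\infty$, $q>\nu-1$ and $b\ge1$. Let $\beta$ be Lipschitz with compact support in $B_b$. If $\|\beta\|_1\le c_b$, then $\{\beta=1\}$ is covered by finitely many balls whose radii have sum at most $C_{b,q}\|\nabla\beta\|_q^q$.
\end{lemma}

\begin{proof}
Let $\beta(z)=1$. For small $c_b$ we have $P_1\beta(z)\le1/2$. By \eqref{wL2} and H\"older's inequality,
$$\frac12\le\int_0^1\langle\nabla p_t(z,\cdot),\nabla\beta\rangle\,dt\le C\int_0^1\Big(\frac1{V(z,\sqrt t)}\int_Me^{-cd(z,y)^2/t}|\nabla\beta(y)|^q\,d\mu(y)\Big)^{1/q}\frac{dt}{\sqrt t}.$$
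Suppose that $\int_{B(z,s)}|\nabla\beta|^q\le\kappa s$ for all $s>0$. Since $V(z,\sqrt t)\ge ct^{\nu/2}$, the right side is at most
$$C\kappa^{1/q}\int_0^1t^{-\frac12-\frac{\nu-1}{2q}}\,dt .$$
The integral converges, so this is impossible for a small fixed $\kappa$. Thus each point of the compact set $\{\beta=1\}$ is the centre of a ball with $\kappa s<\int_{B(z,s)}|\nabla\beta|^q$. The Vitali covering lemma finishes the proof.
\end{proof}

For $p\ge\nu$ we need a substitute for Morrey's inequality which remains valid at $p=\nu$. We obtain it by De Giorgi's iteration.

\begin{lemma}\label{osc}
Let $2<p<\infty$ and $p\ge\nu$. If $h\in C^1(M)$ and $\Delta h$ is bounded, then
$$\osc_{B_1}h\le C\big(\|\nabla h\|_{L^p(B_2)}+\|\Delta h\|_{L^\infty(B_2)}\big).$$
\end{lemma}

\begin{proof}
By homogeneity it suffices to bound the oscillation by a constant when $|\Delta h|\le1$ on $B_2$ and $\|\nabla h\|_{L^p(B_2)}\le\kappa$, where $\kappa$ is small and fixed. We claim that
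\begin{equation}\label{mass}
\mu(B_2\cap\{|h-h(z)|<1\})\ge c\qquad\text{for every }z\in B_1 .
\end{equation}
This is enough. Indeed, $h(B_1)$ is an interval, values at distance at least $2$ give disjoint sets in \eqref{mass}, and $\mu(B_2)\le C$.

Fix a smooth $\Phi:\R\to[0,1]$, supported in $[-1,1]$, such that $\Phi(0)=1$ and $\Phi''\ge0$ wherever $\Phi\le3/4$. Put $v=\Phi(h-h(z))$ and $v_k=(v-k)_+$ for $0\le k\le1/2$. On $B_2$,
$$\Delta v=\Phi'\Delta h-\Phi''|\nabla h|^2\le C+C|\nabla h|^2\one_{\{v>3/4\}}\le C+4C|\nabla h|^2v_k .$$
Let $0\le\chi\le1$ be Lipschitz with compact support in $B_2$. Testing with $\chi^2v_k$ and using H\"older's inequality, we get
$$\|\nabla(\chi v_k)\|_2^2\le C\int\chi^2v_k+\int v_k^2|\nabla\chi|^2+C\kappa^2\|\chi v_k\|_{2p/(p-2)}^2 .$$
For small $\kappa$ the last term is absorbed by \eqref{Sob}. Hence
$$\|\chi v_k\|_{2p/(p-2)}^2\le C(1+\|\nabla\chi\|_\infty^2)\,\mu(\{\chi>0\}\cap\{v>k\}).$$
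Let $Y_j$ be the measure of $B(z,\frac12+2^{-j-1})\cap\{v>\frac12-2^{-j-1}\}$, $j\ge0$. The last inequality gives $Y_{j+1}^{1-2/p}\le C16^jY_j$. If $Y_0$ is smaller than a fixed constant, then $Y_j\to0$ and $v\le1/2$ on $B(z,1/2)$. This contradicts $v(z)=1$, and \eqref{mass} follows.
\end{proof}

\subsection{A criterion for the gradient estimate}
Under \eqref{P}, a function with small energy near $x$ is close to its value at $x$ on most of a ball. We shall need this only on a part of the ball which carries a good cut-off function.

\begin{definition}
Let $2<p\le\infty$, $0<c_0<1$ and $C_0\ge1$. A \emph{bump} on $B(x,r)$ is a function $\phi\in W^{1,p}$, with compact support in this ball, such that
$$0\le\phi\le1,\qquad\int\phi\,d\mu\ge c_0V(x,r),\qquad r\|\nabla\phi\|_p\le C_0V(x,r)^{1/p}.$$
We say that $(S_p)$ holds if, for some $c_0,C_0$ and every $\eta>0$, there is $L\ge2$ with the following property. Whenever $w\in C^\infty(M)$, $\Theta>0$ and $\Mx(|\nabla w|^2)(x)\le\Theta^2$, every ball $B(x,r)$ carries a bump $\phi$ with
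\begin{equation}\label{leak}
\int_{\{|w-w(x)|>L\Theta r\}}\phi\,d\mu\le\eta V(x,r).
\end{equation}
\end{definition}

The \emph{standard cut-off} $\min\{1,(3-4d(x,\cdot)/r)_+\}$ is a bump if $c_0$ is small and $C_0\ge4$. Since $|\nabla w(x)|\le\Theta$, we have
\begin{equation}\label{start}
|w-w(x)|\le2\Theta r\ \text{ on }B(x,r)\qquad\text{for all sufficiently small }r .
\end{equation}
This will start our inductions on the scale.

If $\phi$ is a bump on a normalised ball and $u=J_1\phi$, then $0\le u\le1$. The Cauchy--Schwarz inequality gives $c_0^4\le\|\phi\|_2^4\le\langle u,\phi\rangle(\|\phi\|_2^2+\|\nabla\phi\|_2^2)$. Therefore
\begin{equation}\label{l0}
\mu(B_1\cap\{u\ge\lambda_0\})\ge\lambda_0,\qquad\text{where }\lambda_0=\frac{c_0^4}{2(1+C_0^2)} .
\end{equation}

\begin{proposition}\label{crit}
Let $2<p\le\infty$. Then $(E_p)$ and $(S_p)$ together imply $(G_p)$.
\end{proposition}

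\begin{proof}
Let $\omega$ be a smooth one-form with compact support, and let $w_t=P_td^*\omega$. We shall show that
\begin{equation}\label{half}
\|w_t\|_{p'}\le\tfrac12\|w_{t/2}\|_{p'}+Ct^{-1/2}\|\omega\|_{p'} .
\end{equation}
Since $\|w_t\|_{p'}\le\|d^*\omega\|_{p'}$, iteration gives $\|w_t\|_{p'}\le Ct^{-1/2}\|\omega\|_{p'}$. This is the dual form of $(G_p)$.

By scaling we take $t=1$, and we write $w=w_1$. Let $(x_i)$ be a maximal $1$-separated set. Put $B^i=B(x_i,1)$, $V_i=\mu(B^i)$ and $N_i=\sup_{5B^i}(|w|+|\Delta w|)$. The Gaussian bounds show that
$$N_i\le\frac{C}{V(y,1)}\int_Me^{-cd(y,z)^2}|w_{1/2}(z)|\,d\mu(z)\qquad\text{for all }y\in B^i .$$
By Schur's test and bounded overlap, $\sum_iV_iN_i^{p'}\le C\|w_{1/2}\|_{p'}^{p'}$.

Let $0<\gamma<1$, and let $\mathcal I$ be the set of $i$ with $\mu(B^i\cap\{|w|>\gamma N_i\})>\gamma V_i$. For $i\notin\mathcal I$ we have $\int_{B^i}|w|^{p'}\le2\gamma V_iN_i^{p'}$. Hence we can fix $\gamma$ so that
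\begin{equation}\label{split}
\|w\|_{p'}\le\tfrac12\|w_{1/2}\|_{p'}+\Big(\sum_{i\in\mathcal I}V_iN_i^{p'}\Big)^{1/p'} .
\end{equation}

Let $i\in\mathcal I$. Multiply $w$ by a smooth cut-off with bounded gradient, equal to $1$ on $2B^i$ and supported in $4B^i$. Call the product $\tilde w$. Caccioppoli's inequality gives $\|\nabla\tilde w\|_2^2\le CV_iN_i^2$. By the weak type $(1,1)$ of $\Mx$, some $x\in B^i$ satisfies
$$|w(x)|>\gamma N_i,\qquad\Mx(|\nabla\tilde w|^2)(x)\le\Theta^2:=CN_i^2/\gamma .$$
Apply $(S_p)$ to $\tilde w$ with $\eta=c_0\gamma/8$ and $r=\min\{1,\gamma N_i/(2L\Theta)\}$. This radius does not depend on $i$. We obtain a bump $\phi_i$ supported in $2B^i$ with $\|\nabla\phi_i\|_p\le CV_i^{1/p}$. If $s_i$ is the sign of $w(x)$, then
$$s_i\langle w,\phi_i\rangle\ge\frac{\gamma N_i}2\int\phi_i-2\eta N_iV(x,r)\ge cN_iV_i .$$
Let $\phi=\sum s_iN_i^{p'-1}\phi_i$ and $S=\sum V_iN_i^{p'}$, both sums being over a finite subset of $\mathcal I$. By $(E_p)$ and bounded overlap,
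$$cS\le\langle w,\phi\rangle=\langle\omega,dP_1\phi\rangle\le C\|\omega\|_{p'}\|\nabla\phi\|_p\le C\|\omega\|_{p'}S^{1/p}.$$
Thus $S^{1/p'}\le C\|\omega\|_{p'}$, and \eqref{split} gives \eqref{half}.
\end{proof}

\section{Proofs of Main Theorems}

\subsection{Proof of Theorem~\ref{T1}}
We begin with (a), so we assume $(E_p)$ and $p\ge\nu$. As in the growth lemmas of Landis, we first spread positivity from a ball to its double, and then iterate over scales.

\medskip
$\bullet$ \emph{A lower bound for the resolvent.}
Let $\phi$ be the standard cut-off of a normalised ball and let $u=J_1\phi$. We claim that
\begin{equation}\label{low}
u\ge c_2\quad\text{on }B_2,
\end{equation}
with $c_2>0$ independent of the ball. We know that $\|\nabla u\|_p\le C$ and $|\Delta u|\le1$, and that \eqref{l0} holds.

Suppose first that $p=\infty$. A point of $B_2$ where $u=2\lambda$ is then the centre of a ball of radius $c\lambda$ on which $\lambda\le u\le4\lambda$. Apply Lemma~\ref{band} with $b=3$ and $m(\lambda)=c'\lambda^\nu$, where $c'$ is small. It gives $\lambda\in\Lambda$ such that $u\ne2\lambda$ on $B_2$. By \eqref{l0} and connectedness, $u>2\lambda$ on $B_2$. This proves \eqref{low}.

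Now let $p<\infty$. We use logarithmic cut-offs. Suppose that $D\ge0$ is $1$-Lipschitz and $\mu(\{D<\tau\})\le A\tau^p$ for $\tau\ge\tau_0$, and let $\tau_1\ge2\tau_0$. Let $\theta$ equal $0$ where $D\le\tau_0$, equal $1$ where $D\ge\tau_1$, and be affine in $\log D$ in between. Summation over dyadic values of $D$ gives
\begin{equation}\label{log}
\|\nabla\theta\|_p^p\le CA\big(\log(\tau_1/\tau_0)\big)^{1-p}.
\end{equation}
Let $\delta>0$ be a small number, to be fixed below. We have $\mu(B_\tau)\le C\tau^p$ for $\tau\ge1$. By \eqref{log}, there are $R=R(\delta)$ and a Lipschitz $\chi:M\to[0,1]$ with $\chi=1$ on $B_1$, $\chi=0$ outside $B_R$, and $\|\nabla\chi\|_p\le\del�ta$.

For each $\lambda$ choose a small $s=s(\lambda)\le1/16$. Let $m(\lambda)$ be smaller than the lower bound for $V(z,s)$, $z\in\overline{B_R}$, given by \eqref{D}. Take $\lambda$ from Lemma~\ref{band} with $b=R+1$, and put $Z=\overline{B_R}\cap\{u=2\lambda\}$. If $z\in Z$, then $B(z,s)$ is not contained in $\{\lambda\le u\le4\lambda\}$, so $\osc_{B(z,s)}u\ge\lambda$. When $s^2\le c\lambda$, the rescaled Lemma~\ref{osc} gives
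$$V(z,s)\le C\lambda^{-p}s^p\int_{B(z,2s)}|\nabla u|^p .$$
For $\tau\ge2s$, let $(z_i)$ be a maximal $2\tau$-separated subset of $Z$. The balls $B(z_i,2s)$ are disjoint. Since $p\ge\nu$,
$$\mu(\{d(\cdot,Z)<\tau\})\le\sum_iV(z_i,3\tau)\le C(\tau/s)^p\sum_iV(z_i,s)\le C\lambda^{-p}\tau^p .$$
Define $\theta$ as above with $D=d(\cdot,Z)$, $\tau_0=2s$ and $\tau_1=\sqrt s$. If $Z$ is empty, put $\theta=1$. We choose the function $s(\lambda)$ so small that $\|\nabla\theta\|_p\le\delta$ and $\mu(\{\theta\ne1\})\le\lambda_0/2$.

The function $f=\chi\theta\one_{\{u>2\lambda\}}$ is Lipschitz, because $\chi\theta$ vanishes near each point where $u=2\lambda$. It satisfies $\|\nabla f\|_p\le2\delta$. By \eqref{l0}, it equals $1$ on a subset of $B_1$ of measure at least $\lambda_0/2$. For $T\ge1$, Lemma~\ref{osc}, $(E_p)$ and \eqref{pseudo} give
$$\osc_{B_2}P_Tf\le C(\delta+T^{-1}),\qquad\|P_Tf-f\|_p\le C\sqrt T\,\delta,$$
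with $C$ independent of $\delta$ and $T$. Fix $T$ large and then $\delta$ small. Then $P_Tf\ge1/2$ somewhere in $B_1$, and hence $P_Tf\ge1/4$ on $B_2$. On the other hand, $f\le u/(2\lambda)$, so $P_Tf\le e^Tu/(2\lambda)$ by \eqref{exc}. Since $\lambda\ge\min\Lambda$, this proves \eqref{low}.

\medskip
$\bullet$ \emph{Induction on the scale.}
Let $w$ be smooth, $\Theta>0$ and $\Mx(|\nabla w|^2)(x)\le\Theta^2$. We claim that for every small $\eta>0$ there is $L=L(\eta)\ge2$ such that
\begin{equation}\label{most}
\mu\big(B(x,r)\cap\{|w-w(x)|>L\Theta r\}\big)\le\eta V(x,r)\qquad\text{for all }r>0 .
\end{equation}
By \eqref{start} it suffices to pass from $r$ to $2r$. Normalise the ball, and take $\Theta=1$ and $w(x)=0$. With $\phi$ and $u$ as above, write
\begin{equation}\label{u12}
u_1=J_1(\phi\one_{\{|w|\le L\}}),\qquad u_2=u-u_1,\qquad\zeta_1=\min\{1,(|w|/L-1)_+\}.
\end{equation}
For small $\eta$, Lemma~\ref{res}(a) and the induction hypothesis give $u_2\le c_2/2$. So $u_1\ge c_2/2$ on $B_2$. Lemma~\ref{res}(c) gives $\|\zeta_1u_1\|_2\le C/L$. Hence $\mu(B_2\cap\{|w|>2L\})\le C/L^2\le\eta$ for large $L$. This proves \eqref{most}.

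\medskip
$\bullet$ \emph{The Poincar\'e inequality.}
Apply \eqref{most} at $x$ and at $y$, with $r=2d(x,y)$. For a small fixed $\eta$, the two exceptional sets cannot cover $B(x,r/2)$. Therefore
\begin{equation}\label{point}
|w(x)-w(y)|\le2Ld(x,y)\big(\Mx(|\nabla w|^2)(x)^{1/2}+\Mx(|\nabla w|^2)(y)^{1/2}\big).
\end{equation}
We conclude with Maz'ya's truncation method, as in \cite{HK}. Let $B$ have radius $r$, let $K=16L$, and let $0\le w\le1$ be smooth. Take a smooth $\chi:M\to[0,1]$, equal to $1$ on $KB$ and supported in $3KB$, with $|\nabla\chi|\le1/(Kr)$. Suppose that $x,y\in B$, $w(x)=0$ and $w(y)=1$. Then \eqref{point}, applied to $\chi w$, shows that $\Mx(\one_{3KB}|\nabla w|^2)\ge(Kr)^{-2}$ at $x$ or at $y$. The weak type $(1,1)$ of $\Mx$ gives
$$\min\big\{\mu(B\cap\{w=0\}),\,\mu(B\cap\{w=1\})\big\}\le Cr^2\int_{3KB}|\nabla w|^2 .$$
Let $f$ be smooth with median $0$ on $B$. Let $\Psi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Taking $w=\Psi(\pm2^{-k}f)$, we get
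$$4^k\mu(B\cap\{|f|\ge2^{k+1}\})\le Cr^2\int_{3KB\cap\{2^k<|f|<2^{k+1}\}}|\nabla f|^2 .$$
Summation over $k\in\mathbb Z$ gives $\int_Bf^2\le Cr^2\int_{3KB}|\nabla f|^2$. Under doubling, this weak form implies \eqref{P}, see \cite[Section 5.3]{SC}. Part (a) is proved.

\medskip
$\bullet$ \emph{Part (b).}
Assume $(E_p)$. Then \eqref{P} holds, either by assumption or by (a). If $\Mx(|\nabla w|^2)(x)\le\Theta^2$, we apply \eqref{P} on the balls $B(x,2^{-k}r)$ and sum over $k\ge0$. This gives $\int_{B(x,r)}|w-w(x)|\le C\Theta rV(x,r)$. By Chebyshev's inequality, $(S_p)$ holds with the standard cut-offs. Proposition~\ref{crit} now gives $(G_p)$. For $p<\infty$ we obtain $(R_p)$ from \eqref{CJKS}. For $p=\infty$ we first interpolate with $(G_2)$, and we use \cite{CD99} for $q\le2$.

Conversely, assume $(R_p)$ with $2<p<\infty$. Condition $(R_{p'})$ holds by \cite{CD99}, and by duality it gives $\|\Delta^{1/2}f\|_p\le C\|\nabla f\|_p$. Hence
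$$\|\nabla P_tf\|_p\le C\|P_t\Delta^{1/2}f\|_p\le C\|\nabla f\|_p .$$
This proves Theorem~\ref{T1}.\qed

\subsection{Proof of Theorem~\ref{T2}}
By Theorem~\ref{T1} we may take $p<\infty$. Since $(H_p)$ implies $(E_p)$, Proposition~\ref{crit} reduces the theorem to $(S_p)$.

We fix the constants first. Let $C_H$ be the constant in $(H_p)$, and let $a,c_1$ be as in Lemma~\ref{band}. Put $C_0=4a(5+4C_H)$. Choose $c_0$ so small that standard cut-offs are bumps and that $c_0\mu(B_{4a})\le c_1/2$ for every normalised ball. By Lemma~\ref{res}(b), choose $\alpha>0$ with $\alpha J_\alpha\one_{B_{2a}}\le1/4$. Finally, fix $q$ with $\max\{2,\nu-1\}<q<p$.

By \eqref{start}, it suffices to show that if $B(x,r)$ carries a bump $\phi$ satisfying \eqref{leak}, then so does $B(x,4ar)$. We may assume that $\eta$ is small. Normalise $B(x,r)$, take $\Theta=1$ and $w(x)=0$, and put $u=J_1\phi$.

\medskip
$\bullet$ \emph{A thin level band.}
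Let $0<\delta<1$ be small, depending only on the constants just fixed. We have $\|\nabla u\|_p\le C$. Choose $m$ so that
$$m(\lambda)<\min\{\lambda_0,\delta\},\qquad C\lambda^{-1}m(\lambda)^{1/q-1/p}\le\delta,$$
with $\lambda_0$ from \eqref{l0}. Apply Lemma~\ref{band} with $b=4a$. The number $\lambda_*=\min\Lambda$ is independent of $\eta$ and $L$. The second alternative in Lemma~\ref{band}(b) is excluded by \eqref{l0}. Writing $T=B_{4a}\cap\{\lambda\le u\le4\lambda\}$, we obtain
\begin{equation}\label{thin}
\mu(T)\le\delta,\qquad\lambda^{-1}\|\nabla u\|_{L^q(T)}\le\delta,\qquad\mu(B_a\cap\{u>4\lambda\})\ge c_1 .
\end{equation}

\medskip
$\bullet$ \emph{The closed form.}
Let $\chi=\min\{1,(3a+1-d(x,\cdot))_+\}$. Let $\Phi$ be the $1$-Lipschitz function equal to $1$ on $[2,3]$ and to $0$ outside $(1,4)$. By \eqref{thin}, the function $\beta=\chi\Phi(u/\lambda)$ satisfies $\|\beta\|_1\le\delta$ and $\|\nabla\beta\|_q\le\delta+\delta^{1/q}$. It equals $1$ on
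$$Z=\overline{B_{3a}}\cap\{2\lambda\le u\le3\lambda\}.$$
For small $\delta$, Lemma~\ref{content} shows that the distances $d(x,z)$, $z\in Z$, lie in an open set $U\subset\R$ of length at most $1$. The set $I=[a,2a]\setminus U$ has length $|I|\ge1$. Define
$$\psi(y)=\frac{|I\cap[d(x,y),\infty)|}{|I|},\qquad v=\min\{1,(u/\lambda-2)_+\},\qquad F=v\,d\psi .$$
The function $\psi$ is $1$-Lipschitz, equals $1$ on $B_a$ and vanishes outside $B_{2a}$. It is locally constant near $Z$, while $v$ is locally constant on $B_{3a}\setminus Z$. Consequently $dF=dv\wedge d\psi=0$ in the sense of distributions, and $|F|\le\one_{B_{2a}\cap\{u>2\lambda\}}$ almost everywhere.

\medskip
$\bullet$ \emph{The new bump.}
Let $g=J_\alpha d^*F\in W^{1,2}$. The form $\omega=F-dg\in L^2$ satisfies $d\omega=0$ and $d^*\omega=\alpha g$. Thus $(\alpha+\HL)\omega=\alpha F$, and essential self-adjointness gives $\omega=\alpha(\alpha+\HL)^{-1}F$. By $(H_p)$,
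\begin{equation}\label{dg}
\|dg\|_p\le(1+C_H)\|F\|_p\le(1+C_H)\mu(B_{2a})^{1/p}.
\end{equation}
This bound involves neither $\lambda$ nor the gradient of the old bump. For this reason the constants do not deteriorate from one scale to the next.

Since $F=d(v\psi)-\psi\,dv$, we have
$$g=v\psi-\alpha J_\alpha(v\psi)-J_\alpha d^*(\psi\,dv).$$
The first term equals $1$ on $B_a\cap\{u>4\lambda\}$, and $0\le\alpha J_\alpha(v\psi)\le1/4$. By \eqref{thin}, the last term has $L^2$ norm at most $\alpha^{-1/2}\|\psi\,dv\|_2\le\alpha^{-1/2}\delta$. Hence $g\ge1/2$ on a subset of $B_a$ of measure at least $c_1-16\delta^2/\alpha$, which exceeds $c_1/2$ for small $\delta$. Put
$$\tilde\phi=\chi\min\{1,(4g-1)_+\}.$$
Then $\int\tilde\phi\ge c_1/2$, and \eqref{dg} gives $\|\nabla\tilde\phi\|_p\le(5+4C_H)\mu(B_{4a})^{1/p}$. So $\tilde\phi$ is a bump on $B_{4a}$ with the same constants $c_0,C_0$.

\medskip
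$\bullet$ \emph{Condition \eqref{leak}.}
Define $u_1,u_2,\zeta_1$ by \eqref{u12}, using the present $\phi$. For small $\eta$, Lemma~\ref{res}(a) and \eqref{leak} give $u_2\le\lambda_*$. Thus $u_1\ge\lambda_*$ on $\{u>2\lambda\}$. By Lemma~\ref{res}(c),
$$\|F\one_{\{|w|>2L\}}\|_2\le\lambda_*^{-1}\|\zeta_1u_1\|_2\le C/L .$$
Let $E=\{\tilde\phi>0\}\cap\{|w|>3L\}$ and $k=J_\alpha\one_E$. We have $\|dk\|_2\le C$. The function $\zeta_2=\min\{1,(3-|w|/L)_+\}$ vanishes on $E$, so Lemma~\ref{res}(c) gives $\|\zeta_2\,dk\|_2\le C/L$. As $g>1/4$ on $E$,
$$\frac{\mu(E)}4\le\int_Eg=\langle F,dk\rangle\le\|F\|_2\|\zeta_2\,dk\|_2+\|F\one_{\{|w|>2L\}}\|_2\|dk\|_2\le\frac CL .$$
For large $L$ we get $\mu(E)\le\eta$. This gives \eqref{leak} for $\tilde\phi$ on $B_{4a}$, and Theorem~\ref{T2} is proved.\qed

\subsection{Proof of Theorem~\ref{T3}}\label{Ex}
Put $n=\nu-1>2$ and $\gamma=1-1/n\in(\frac12,1)$, and fix $s$ with $p<s<n$. We construct dumbbell surfaces $X_\e$ which satisfy $(H_s)$ uniformly as their necks shrink. We then let $\e$ vary slowly along a line.

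\medskip
$\bullet$ \emph{The surfaces.}
Let $\sigma\in(-1,1)$ and $\theta$ be the height and the longitude on $S^2$. We consider metrics
$$\rho(\sigma)^{-2}d\sigma^2+\rho(\sigma)^2d\theta^2=dy^2+\rho^2d\theta^2,\qquad y=\int_0^\sigma\frac{d\sigma'}{\rho(\sigma')},$$
where $\rho>0$ is smooth and even, and $\rho^2=1-\sigma^2$ near $\pm1$. They are smooth on $S^2$, and all have the area form $d\sigma\,d\theta$. A prime denotes $d/d\sigma$ and a dot denotes $d/dy$. Let $K$ be the Gauss curvature and let $W=-\frac{d^2}{dy^2}\log\rho$. Then
$$\dot\rho=\rho\rho',\qquad W=-\rho\rho'',\qquad K=-\tfrac12(\rho^2)''=W-\dot\rho^2/\rho^2 .$$

For small $\sigma_0$, choose $\rho_0$ smooth, positive and concave on $(0,1)$, such that $\rho_0=\sigma^\gamma$ on $(0,\sigma_0]$, and $\rho_0^2$ is concave on $[2\sigma_0,1)$ and equals $1-\sigma^2$ near $1$. To construct it, note that concavity of $\sqrt H$ means $2HH''\le(H')^2$, and that this inequality is strict for $H=\sigma^{2\gamma}$. Cut $H''$ off to zero on a short interval to the right of $\sigma_0$. Continue $H$ affinely until it meets $1-\sigma^2$, round off the corner concavely, and put $\rho_0=\sqrt H$. This function has a maximum at some $\sigma_*>2\sigma_0$.

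Let $\kappa>0$ be smooth and even, non-decreasing on $[0,\infty)$, with $\kappa(\tau)=|\tau|^\gamma$ for $|\tau|\ge1/2$. For $0<\e\le\e_0$, where $2\e_0^n\le\sigma_0$, define
$$\rho(\sigma)=\begin{cases}\e^{n-1}\kappa(\sigma/\e^n),&|\sigma|\le\sigma_0,\\ \rho_0(|\sigma|),&|\sigma|\ge\sigma_0.\end{cases}$$
The resulting surface $X_\e=(S^2,g_\e)$ depends smoothly on $\e$. For $|\sigma|\le\sigma_0$ we have $\rho\simeq(|y|+\e)^{n-1}$, where $\simeq$ denotes comparability uniformly in $\e$. The \emph{neck} $\{|\sigma|\le\e^n\}$ has length $\simeq\e$ and area $\simeq\e^n$. On it $|\dot\rho|\le C\e^{n-2}$ and $|W|\le C\e^{-2}$. Outside it $W\ge0$.

For $\e^n\le|\sigma|\le2\sigma_0$ we have $\rho^2K_-\le\dot\rho^2\le C_\gamma\sigma_0^{4\gamma-2}$, and $K\ge0$ for $|\sigma|\ge2\sigma_0$. We can therefore fix $\sigma_0$ and $\e_0$ so that, at every point,
\begin{equation}\label{dich}
K\ge0\qquad\text{or}\qquad\dot\rho^2+\rho^2K_-\le\frac1{2\pi^2s^2} .
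\end{equation}

\begin{lemma}\label{fibre}
On one-forms over $X_\e$ we have $\|e^{-t\HL}\|_{s\to s}\le C$, uniformly in $t>0$ and $0<\e\le\e_0$.
\end{lemma}

\begin{proof}
Averaging over rotations is a contractive projection which commutes with $\HL$. We treat its kernel and its range separately.

\emph{Case (1): forms with zero average.} Identify a smooth form $\omega$ with its two components in the frame $(dy,\rho\,d\theta)$. They have mean zero on each circle. At a point of the circle where $|\omega|$ is maximal, take the direction of $\omega$, and let $\xi(\theta)$ be the component in this fixed direction. Then $\xi$ vanishes somewhere, so $\max|\omega|^{s/2}\le\frac s2\int|\xi|^{s/2-1}|\partial_\theta\xi|\,d\theta$. Hence
$$\int|\omega|^s\,d\theta\le\pi^2s^2\int|\omega|^{s-2}|\partial_\theta\omega|^2\,d\theta .$$
The covariant derivative satisfies $\rho^2|\nabla\omega|^2\ge\frac12|\partial_\theta\omega|^2-\dot\rho^2|\omega|^2$. Bochner's formula and \eqref{dich} now give
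$$\int\langle\HL\omega,\omega\rangle|\omega|^{s-2}\ge\int|\omega|^{s-2}\big(|\nabla\omega|^2+K|\omega|^2\big)\ge0 .$$
So the $L^s$ norm of such a form does not increase under the semigroup.

\emph{Case (2): invariant forms.} The Hodge star commutes with $\HL$, so it suffices to consider $f_0\,dy$. By density we take $f_0(y)$ smooth and zero near the poles. Write $f_0\,dy=dh$. Then $dP_th=f_t\,dy$, where $f_t$ vanishes at the poles and
\begin{equation}\label{radial}
\partial_tf=\ddot f+\frac{\dot\rho}\rho\dot f-Wf=-\Delta f-Wf .
\end{equation}
This equation preserves positivity, so we may take $f_0\ge0$. The oscillation of $P_th$ does not increase. Since $2<s<n$, H\"older's inequality gives
\begin{equation}\label{L1}
\int f_t\,dy\le A:=\int f_0\,dy\le C\|f_0\|_s\Big(\int\rho^{-1/(s-1)}dy\Big)^{1/s'}\le C\e^{1-n/s}\|f_0\|_s .
\end{equation}
For $t\le\e^2$, the maximum principle and $W\ge-C\e^{-2}$ give $f_t\le CP_tf_0$.

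Let $t\ge\e^2$. In the variables $(y/\e,t/\e^2)$, the coefficients of \eqref{radial} on $\{|\sigma|\le2\e^n\}$ are smooth and independent of $\e$. The interior $L^1$--$L^\infty$ estimate and \eqref{L1} give $f_t\le CA/\e$ on the neck.

Define $k=1$ on the neck, $k=\e^{n-1}/\rho$ for $\e^n\le|\sigma|\le\sigma_*$, and $k=\e^{n-1}/\rho(\sigma_*)$ for $|\sigma|\ge\sigma_*$. The function $1/\rho$ is a stationary solution of \eqref{radial}. Outside the neck $k$ is $C^1$ and $W\ge0$, so both $k$ and $P_tf_0$ are supersolutions there. The maximum principle gives
$$f_t\le CP_tf_0+CA\e^{-1}k\qquad\text{on }X_\e .$$
Since $\gamma s>1$, we have $\|k\|_s\le C\e^{n/s}$. Together with \eqref{L1}, this yields $\|f_t\|_s\le C\|f_0\|_s$.
\end{proof}

$\bullet$ \emph{The cylinders.}
Let $x$ now denote the coordinate on $\R$. For any smooth function $\e(x)$, the metric $dx^2+g_{\e(x)}$ is complete and has volume form $dx\,d\sigma\,d\theta$. It follows that $\HL(f(x)dx)=-(\partial_x^2f)\,dx$. The orthogonal projection onto such forms is
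$$Q\omega=\Big(\frac1{4\pi}\int_{S^2}\omega(\partial_x)\,d\sigma\,d\theta\Big)dx .$$
It does not depend on the function $\e(x)$, and it is contractive on every $L^q$. It commutes with $\HL$ and with multiplication by functions of $x$. On its range $e^{-t\HL}$ is the heat semigroup of $\R$, so it remains to study $\ker Q$.

Let $\HL_\e$ be the Hodge Laplacian of the product $\R\times X_\e$. Its semigroup is the tensor product of the heat semigroup of $\R$ with that of $X_\e$ on functions and one-forms. By Lemma~\ref{fibre} it is uniformly bounded on $L^s$. Stein interpolation with $L^2$ makes it bounded and analytic on $L^p$, uniformly in $\e$. So there are a sector $\Sigma=\{z\ne0:|\arg z|\le\pi/2+\vartheta\}$, with $\vartheta>0$, and a constant $C_*$, both independent of $\e$, such that
\begin{equation}\label{sector}
\|z(z+\HL_\e)^{-1}\|_{q\to q}\le C_*,\qquad z\in\Sigma,\ q\in\{2,p\}.
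\end{equation}
There are no non-zero harmonic one-forms on $S^2$, so $\HL_\e$ has a spectral gap on $\ker Q$. By interpolation, its semigroup decays exponentially on $\ker Q\cap L^p$. Its resolvent on $\ker Q$ is therefore bounded near $z=0$. We combine this with \eqref{sector} and with interior elliptic estimates on the slabs $[j,j+1]\times S^2$. The result is
\begin{equation}\label{W2}
\|(z+\HL_\e)^{-1}\omega\|_{W^{2,q}}\le N(\e)\|\omega\|_q,\qquad Q\omega=0,\ z\in\Sigma,\ q\in\{2,p\},
\end{equation}
where $N$ is bounded on compact subsets of $(0,\e_0]$.

\medskip
$\bullet$ \emph{The manifold and condition $(H_p)$.}
We glue the resolvents of the cylinders by the usual method of frozen coefficients. Divide $\R$ into consecutive intervals $I_j$, $j\in\mathbb Z$, of lengths $\ell_j\ge2$. Let $\e_j=\e_0$ for $j\le0$, and let $\e_j$ decrease to $0$ as $j\to\infty$. Put $\e(x)=\e_j$ on $I_j$, except on its last unit interval, where $\e(x)$ moves to $\e_{j+1}$ along a fixed smooth monotone profile. Our manifold is
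$$M=\big(\R\times S^2,\ dx^2+g_{\e(x)}\big).$$

Let $\tilde I_j=I_{j-1}\cup I_j\cup I_{j+1}$. Choose a smooth $\chi_j(x)\in[0,1]$, equal to $1$ on $I_j$ and supported in $\tilde I_j$, whose first two derivatives are $O(\ell_{j-1}^{-1}+\ell_{j+1}^{-1})$. The differential operator $D_j=\HL\chi_j-\chi_j\HL_{\e_j}$ has order two. When $\e_{j-1}\le2\e_{j+2}$, its coefficients are bounded by
$$C(\e_j)\big(\e_{j-1}-\e_{j+2}+\ell_{j-1}^{-1}+\ell_{j+1}^{-1}\big),$$
where $C(\cdot)$ is bounded on compact subsets of $(0,\e_0]$. Cross each interval $[2^{-i-1}\e_0,2^{-i}\e_0]$ in finitely many small steps, and then take the lengths large. We can thus arrange that $\ell_j^2\ge\e_j^{2-n}$, and that the norms defined by $g_{\e(x)}$ and $g_{\e_j}$ differ by a factor at most $2$ for $x\in\tilde I_j$. By \eqref{W2}, we can also arrange that
$$\|D_j(z+\HL_{\e_j})^{-1}\omega\|_q\le\tfrac1{100}\|\omega\|_q,\qquad Q\omega=0,\ z\in\Sigma,\ q\in\{2,p\},$$
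in the norms of $\R\times X_{\e_j}$. On $\ker Q$ define
$$T_z=\sum_j\chi_j(z+\HL_{\e_j})^{-1}\one_{I_j},\qquad S_z=\sum_jD_j(z+\HL_{\e_j})^{-1}\one_{I_j}.$$
Both operators preserve $\ker Q$, and $(z+\HL)T_z=I+S_z$. Each point lies in at most three of the sets $\tilde I_j$. Hence $\|zT_z\|\le C$ and $\|S_z\|\le1/2$ on both $L^2(M)$ and $L^p(M)$. By essential self-adjointness,
$$(z+\HL)^{-1}=T_z(I+S_z)^{-1}\qquad\text{on }\ker Q\cap L^2\cap L^p .$$
Thus $\|z(z+\HL)^{-1}\|_{p\to p}\le C$ on $\Sigma$. The contour integral for the semigroup now gives $(H_p)$.

\medskip
$\bullet$ \emph{Conditions \eqref{D} and \eqref{UE}.}
The fibres have bounded diameter and constant area, and each slab of width $2$ is uniformly bi-Lipschitz to a product. For a point $o$ with coordinates $(x,y,\theta)$, we obtain
$$V(o,r)\simeq\begin{cases}r^2\min\{r,(|y|+\e(x)+r)^{n-1}\},&r\le1,\\ r,&r\ge1.\end{cases}$$
This gives \eqref{D} with $\nu=n+1$, and also $V(o,R)\ge c(R/r)V(o,r)$ for $r\le R$.

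We claim that, for each $r>0$, the manifold $M$ has a cover with bounded overlap by sets $U$ such that
\begin{equation}\label{cells}
\mu(U)\ge cV(o,r)\ \text{ for }o\in U,\qquad\int_U|f-f_U|^2\le Cr^2\int_U|\nabla f|^2 .
\end{equation}
We use the following one-dimensional fact. If $\rho$ is non-decreasing on $[y_0,y_1]$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{hardy}
\int_{y_0}^{y_1}|f-f(y_1)|^2\rho\,dy\le(y_1-y_0)^2\int_{y_0}^{y_1}|\dot f|^2\rho\,dy .
\end{equation}
Apply this to circular means on both sides of $\sigma_*$, and use the Poincar\'e inequality on circles. We see that each half $X_\e^\pm=\{\pm\sigma\ge0\}$ satisfies a Poincar\'e inequality, uniformly in $\e$. For $r$ bounded below, take $U=I\times X^\pm$ with $|I|=r$. The volume is a product measure, so the Poincar\'e inequalities in the two variables combine to give \eqref{cells}.

For small $r$, take products of intervals of length $r$ with the following subsets of $X_\e$. Away from $\{|\sigma|\le\sigma_0/2\}$ the geometry is independent of $\e$, and we use geodesic discs. In the remaining part we use the bands $ir\le\pm y\le(i+1)r$, $i\ge0$. A band whose circumference exceeds a fixed large multiple of $r$ is divided into sectors of width $\simeq r$. If $i\ge1$ or $r\le\e$, then $\rho$ is comparable to a constant on the band, so each piece is uniformly bi-Lipschitz to a flat rectangle or cylinder. If $i=0$ and $r>\e$, then $\rho\le Cr$ on the band, and we use \eqref{hardy} again. This proves the claim.

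Let $\Omega\subset B(o,R)$ be open and let $f\in C_c^\infty(\Omega)$. Put $r=C'R(\mu(\Omega)/V(o,R))^{1/\nu}$ with $C'\ge1$. By the volume estimates, every $U$ which meets $\Omega$ has $\mu(U)\ge cC'\mu(\Omega)$. Also $\mu(U)f_U^2\le\frac{\mu(\Omega)}{\mu(U)}\int_Uf^2$. Summing \eqref{cells}, we get
$$\|f\|_2^2\le Cr^2\|\nabla f\|_2^2+\frac C{C'}\|f\|_2^2 .$$
For large $C'$ this is the relative Faber--Krahn inequality $\lambda_1(\Omega)\ge cR^{-2}(V(o,R)/\mu(\Omega))^{2/\nu}$. It implies \eqref{UE} by a theorem of Grigor'yan \cite{Gr94}.

\medskip
$\bullet$ \emph{Failure of the gradient estimate.}
Suppose that $(G_q)$ holds. Writing $f=P_tf+\int_0^tP_\tau\Delta f\,d\tau$ and optimising in $t$, we get
\begin{equation}\label{mult}
\|\nabla f\|_q^2\le C\|f\|_q\|\Delta f\|_q,\qquad f\in C_c^\infty(M).
\end{equation}
On $X_\e$ define a smooth function $\varphi(\sigma)$ by $\varphi(0)=0$ and $\varphi'=\e^{n-2}(1-\sigma^2)/\rho^2$. Since $2\gamma>1$, we have $|\varphi|\le C$. Moreover,
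$$\Delta\varphi=-(\rho^2\varphi')'=2\e^{n-2}\sigma,\qquad|\nabla\varphi|=\rho|\varphi'|\simeq\e^{-1}\ \text{ on the neck}.$$
Take $\e=\e_j$, and multiply $\varphi$ by a fixed cut-off in $x$, dilated to the first half of $I_j$. Since $\ell_j^{-2}\le\e_j^{n-2}$, inequality \eqref{mult} for this product gives
$$\e_j^{2n/q-2}\le C\e_j^{n-2}.$$
For $q>2$ this is false as $j\to\infty$. Hence $(G_q)$ fails, and so does $(R_q)$. Theorem~\ref{T3} is proved.\qed

\section{Square functions and surfaces}

We record two consequences of the main theorems. Both assume \eqref{D} and \eqref{UE}.

\begin{coro}\label{LPS}
Suppose that $(H_p)$ holds for some $p>\max\{2,\nu-1\}$, and let $1<q<p$. Then the family $\{\sqrt t\,\nabla P_t:t>0\}$ is R-bounded on $L^q$, and
$$\Big\|\Big(\int_0^\infty|\nabla P_tf|^2\,dt\Big)^{1/2}\Big\|_q\le C\|f\|_q .$$
\end{coro}

\begin{proof}
Theorem~\ref{T2} and \eqref{UE} give $\|\nabla p_t(x,\cdot)\|_p\le Ct^{-1/2}V(x,\sqrt t)^{-1/p'}$. Choose $s$ with $\max\{2,q\}<s<p$. By \eqref{wL2} and H\"older's inequality,
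$$\big\|e^{cd(x,\cdot)^2/t}\nabla p_t(x,\cdot)\big\|_s\le Ct^{-1/2}V(x,\sqrt t)^{-1/s'}.$$
Hence $\sqrt t\,|P_td^*\omega|\le C\Mx(|\omega|^{s'})^{1/s'}$. The operator $\Mx$ is bounded on $L^{q'/s'}(\ell^{2/s'})$ by the Fefferman--Stein inequality on doubling spaces \cite[Theorem 1.2]{GLY}. By duality, the family is $\ell^2$-bounded on $L^q$, which is the same as R-bounded. Cometx and Ouhabaz \cite[Theorem 4.1]{CO} have shown that this implies the square function estimate.
\end{proof}

\begin{coro}
Let $M$ be an oriented surface and let $2<p<\infty$. If $p\ge\nu$ or if \eqref{P} holds, then $(H_p)$ and $(R_p)$ are equivalent.
\end{coro}

\begin{proof}
One implication is contained in Theorem~\ref{T1}. For the other, put $\mathcal R=d\Delta^{-1/2}$. The $L^2$ Hodge decomposition gives
$$I-e^{-t\HL}=\mathcal R(I-P_t)\mathcal R^*+\star\,\mathcal R(I-P_t)\mathcal R^*\star^{-1}.$$
The right side is uniformly bounded on $L^p$, by $(R_p)$ and $(R_{p'})$.
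\end{proof}

\subsection{Open problems}
\begin{enumerate}
\item Does Theorem~\ref{T2} hold at $p=\nu-1$ when $\nu>3$? The integral in the proof of Lemma~\ref{content} diverges logarithmically at this exponent.
\item Does $(E_p)$ alone imply $(G_p)$ for $\max\{2,\nu-1\}<p<\nu$? The closed form in the proof of Theorem~\ref{T2} need not be exact.
\item The manifolds of Theorem~\ref{T3} have unbounded curvature. It would be interesting to have examples with bounded geometry.
\end{enumerate}

\end{document}
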